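\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathbb F}
\def\a{\alpha}\def\e{\varepsilon}\def\ol{\overline}\def\sm{\setminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nov}{Nov}

\begin{document}
\title[Detecting the Thurston norm]{Detecting the Thurston norm in all large dimensions and over all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Thurston norm of an irreducible 3-manifold is detected by the twisted Alexander polynomials of a finite unitary representation in every sufficiently large even dimension, and in every sufficiently large dimension if the manifold contains no Klein bottle. The parity restriction cannot be dropped. We also show that a single integral representation detects the norm over all fields at once.
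\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N$ be a 3-manifold, by which we always mean a compact, connected, orientable 3-manifold whose boundary is a possibly empty union of tori. The Thurston norm $x_N(\phi)$ of a class $\phi\in H^1(N;\Z)$ is the least value of $\sum_i\max\{-\chi(\Sigma_i),0\}$, where the $\Sigma_i$ are the components of a properly embedded surface dual to $\phi$ (see \cite{Th86}).

A non-zero class $\phi$ and a representation $\a\colon\pi_1(N)\to\GL(k,\F)$ over a field $\F$ determine a twisted Reidemeister torsion $\tau(N,\phi,\a)\in\F(t)$, also known as the twisted Alexander polynomial. The \emph{width} of a non-zero Laurent polynomial is the difference between its highest and lowest exponents, and the width of a quotient is the difference of the widths. We put $\deg f=\max\{0,\operatorname{width}f\}$ and $\deg 0=0$. Friedl and Kim \cite{FK06} proved that
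\begin{equation}\label{equ:fk}
\deg\tau(N,\phi,\a)\le k\cdot x_N(\phi).
\end{equation}
We say that $\a$ \emph{detects the Thurston norm} if (\ref{equ:fk}) is an equality for every $\phi\ne0$. The main result of \cite{FV15} is the following.

\begin{theorem}[Friedl--Vidussi]\label{thm:fv}
If $N$ is irreducible and is not a closed graph manifold, then for some $k$ there is a representation $\pi_1(N)\to U(k)$ with finite image which detects the Thurston norm.
\end{theorem}

Friedl and Nagel \cite{FN15} extended this to closed graph manifolds. They also showed that the norm of a given class is detected over $\C$ by an integral representation with finite image, and over $\F_\ell$ for all but finitely many primes $\ell$.

Two questions remain. These representations are induced from a finite cover whose degree is not controlled, so one can ask which dimensions occur. One can also ask whether the exceptional primes really exist. Our main theorem answers the second question, and it answers the first one in large dimensions.

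\begin{theorem}\label{mainthm}
Let $N$ be an irreducible 3-manifold. There is a $k_0$ such that the following hold for every even $k\ge k_0$, and for every $k\geq k_0$ if $N$ contains no embedded Klein bottle.
\begin{enumerate}
\item There is a representation $\pi_1(N)\to U(k)$ with finite image which detects the Thurston norm.
\item If $N$ is not a closed graph manifold, then there is a representation $\a\colon\pi_1(N)\to\GL(k,\Z)$ such that $\a\otimes\F$ detects the Thurston norm for every field $\F$.
\end{enumerate}
If $N$ is a closed graph manifold, then a representation as in \textup{(2)} exists in some dimension, and it can be taken to have finite image.
\end{theorem}

The restriction to even dimensions is needed, already for the manifolds of Theorem \ref{thm:fv}.

\begin{proposition}\label{prop:odd}
There is a closed irreducible 3-manifold, not a graph manifold, whose Thurston norm is detected by no odd-dimensional representation over any field.
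\end{proposition}

\begin{remark}
\begin{enumerate}
\item Hyperbolic 3-manifolds and exteriors of non-split links in $S^3$ contain no Klein bottles, so for them both statements hold for all large $k$.
\item Reducing modulo $\ell$ gives, for every irreducible $N$ and \emph{every} prime $\ell$, a representation over $\F_\ell$ which detects the whole norm. Its dimension does not depend on $\ell$.
\item We obtain no bound on $k_0$, and our representations are in general direct sums. For the other end of the range, $k=2$, see \cite{DFJ12,AD15}.
\item The representations which we construct for (2) have in general infinite image. We do not know whether one can always find one with finite image.
\end{enumerate}
\end{remark}

We close the introduction with an outline of the proof. As in \cite{FV15}, we pass to a finite cover in which all classes of $N$ are limits of fibered classes, and we then specialize the faces of its Alexander polynomial. We need two refinements of the virtual fibering theorem of Agol \cite{Ag08}, both contained in Theorem \ref{thm:fiber}. First, the degree of the cover can be chosen prime to any given prime $p$, which leads to all large dimensions. Second, all classes become fibered after a small perturbation in one common direction, which leads to all fields. The first refinement rests on Theorem \ref{thm:raag}: a torsion-free cubulated hyperbolic group has a subgroup of index prime to $p$ which embeds in a right-angled Artin group.

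\subsection*{Convention.} Covers are finite and connected unless they are universal. A cohomology class and its pullback to a cover are denoted by the same letter. The \emph{fiber} of a Seifert manifold is its regular fiber.

\section{The Thurston norm and the JSJ decomposition}

\subsection{The Thurston norm}
By \cite{Th86} there is a polytope in $H_1(N;\R)$, with vertex set $E(N)$, such that $x_N(\phi)=\max\{\phi(e)\,|\,e\in E(N)\}$. This extends $x_N$ to $H^1(N;\R)$. A real class is \emph{fibered} if it is represented by a non-singular closed 1-form. For $e\in E(N)$ the classes which attain their maximum only at $e$ form an open cone. If $x_N\not\equiv0$, then the set of fibered classes is a union of such cones.

If $M\to N$ is a cover of degree $d$, then $x_M(\phi)=d\cdot x_N(\phi)$ by \cite{Ga83}, and $\phi$ is fibered on $M$ if and only if it is fibered on $N$. If $N$ is irreducible, then $x_N(\phi)$ is the sum of the norms of the restrictions of $\phi$ to the JSJ pieces \cite[Proposition~3.5]{EN85}.

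\subsection{Plain manifolds}
We call an irreducible 3-manifold \emph{plain} if each JSJ piece is hyperbolic or is Seifert fibered over an orientable orbifold of negative Euler characteristic. By its \emph{tori} we mean the JSJ tori and the boundary tori. If there are Seifert pieces on both sides of a JSJ torus, then the two fibers are linearly independent in its homology. A cover of a plain manifold is plain, and its pieces are the components of the preimages of the pieces. We refer to \cite[Chapter~1]{AFW15} for these facts.

\begin{lemma}\label{lem:plain}
Let $N$ be irreducible with $x_N\not\equiv0$. Then $N$ is plain, or it contains an embedded Klein bottle and has a plain double cover.
\end{lemma}

\begin{proof}
Since $x_N\not\equiv0$, the manifold is not covered by $S^3$, $S^1\times D^2$, $T^2\times I$ or a torus bundle. Thus each piece is hyperbolic, or Seifert fibered over an orbifold of negative Euler characteristic, or the twisted $I$-bundle over the Klein bottle. We view the latter as a circle bundle over the M\"obius band. If all bases are orientable, then $N$ is plain. Otherwise there is a Klein bottle lying over a one-sided curve in a base. The orientation characters of the bases vanish on the tori, so they extend to a homomorphism $\pi_1(N)\to\Z/2$. In the corresponding double cover all bases are orientable, and the twisted $I$-bundles become collars of tori. This cover is plain, because the geometric decomposition lifts to covers \cite[Section~1.9]{AFW15}.
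\end{proof}

\begin{lemma}\label{lem:genus}
Let $N$ be plain and not a closed Seifert manifold, and let $p$ be a prime. Then $N$ has a cover of degree prime to $p$ in which the base of every Seifert piece has positive genus.
\end{lemma}

\begin{proof}
Let $O$ be the base orbifold of a Seifert piece $Z$. Its group has a free normal subgroup $K$ of finite index $m$ and of rank $r\ge2$. Let $\ell\ne p$ be a large prime, and consider the cover of $O$ given by a Sylow $p$-subgroup of $\pi_1(O)/[K,K]K^\ell$. Its degree is prime to $p$ and at least $\ell^r$. Every element of this finite group has order at most $\ell m$, so the cover has at least three boundary circles. Now take an $\ell$-fold cyclic cover which is non-trivial on three of them. It has positive genus by the Riemann--Hurwitz formula. Let $Z'\to Z$ be the induced cover; its degree is prime to $p$.

The group $\pi_1(N)$ induces the full profinite topology on the groups of its pieces \cite{WZ10,AFW15}. Hence there is a finite quotient of $\pi_1(N)$ whose kernel meets each $\pi_1(Z)$ in a subgroup which acts trivially on $\pi_1(Z)/\pi_1(Z')$. Take the cover of $N$ given by a Sylow $p$-subgroup of this quotient. The group of a piece over $Z$ acts on $\pi_1(Z)/\pi_1(Z')$ through a $p$-group, so it has a fixed point. That piece therefore covers $Z'$, and its base has positive genus.
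\end{proof}

\section{Basic properties of twisted Alexander polynomials}

\subsection{Sharp representations}
Let $g\in\pi_1(N)$ act on $\F(t)^k$ by $t^{\phi(g)}\a(g)$. If the twisted chain complex $C_*(N;\F(t)^k)$ is acyclic, then $\tau(N,\phi,\a)$ is its Reidemeister torsion, and otherwise it is zero. As in \cite{FK06,FV15}, it is normalized to agree, up to a unit of $\F[t^{\pm1}]$, with $\Delta_1/(\Delta_0\Delta_2)$, where $\Delta_i$ is the order of $H_i(N;\F[t^{\pm1}]^k)$.

We call $\a$ \emph{sharp for $\phi$} if $\tau(N,\phi,\a)$ is non-zero and has width $k\cdot x_N(\phi)$.

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
\item If all composition factors of $\a$ over the algebraic closure of $\F$ are sharp for $\phi$, then so is $\a$. A direct sum of representations which are sharp for $\phi$ is sharp for $\phi$.
\item Let $M\to N$ be a cover and let $\phi\in H^1(N;\Z)$. If a representation of $\pi_1(M)$ is sharp for $\phi$, then so is the induced representation of $\pi_1(N)$.
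\end{enumerate}
\end{lemma}

\begin{proof}
Torsion is unchanged by field extensions and is multiplicative in short exact sequences. Induction does not change the torsion, and it multiplies the dimension by the degree of the cover. See also \cite[Section~2]{FN15}.
\end{proof}

\subsection{Specializing the Alexander polynomial}
Let $M$ be a plain 3-manifold with $b_1(M)\ge2$. We write $F=H_1(M;\Z)/\text{torsion}$, and we denote the Alexander polynomial by $\Delta\in\Z[F]$. We use two standard facts.

\begin{enumerate}
\item[(A)] Let $\lambda$ be a non-trivial character of $F$ with values in a field. If $\lambda(\Delta)\neq0$, then the $\lambda$-twisted chain complex of $M$ is acyclic with torsion $\lambda(\Delta)$.
\item[(B)] If $\psi$ is fibered, then the maximum and the minimum of $\psi$ on the support of $\Delta$ differ by $x_M(\psi)$. The minimum is attained at a single term, whose coefficient is $\pm1$.
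\end{enumerate}

Fact (A) is due to Turaev \cite{Tu02}. It holds in every characteristic for the following reason. For a cell structure with one 0-cell and at most one 3-cell, the torsion is a minor of $\partial_2$ divided by one or two factors $f-1$, where we can choose $f\in F$ with $\lambda(f)\ne1$. Over $\Q(F)$ the torsion is $\Delta$. So the minor is $\Delta$ times these factors, up to a unit of $\Z[F]$, and we can apply $\lambda$ to this identity.

The first statement of (B) is from \cite{Mc02}. It shows that the convex function $\max\psi-\min\psi$ is linear on an open fibered cone. Hence both of its convex summands are linear there, and the minimum is attained at the same single term for all $\psi$ in the cone. Its coefficient is $\pm1$ since, for primitive integral $\psi$, the polynomial $\psi(\Delta)$ is the characteristic polynomial of the monodromy up to units and factors $t-1$.

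\begin{proposition}\label{prop:Q}
Let $V\subset H^1(M;\Z)$ be a subgroup and let $\kappa\in H^1(M;\Z)$. Suppose that for each $\phi\in V$ the class $\phi+\e\kappa$ is fibered for all small $\e>0$. Then there is a $Q\in\Z[s]$ with $Q(0)=1$ and the following property. If $z$ is a non-zero element of a field and $Q(z)\ne0$, then the character $z^\kappa\colon g\mapsto z^{\kappa(g)}$ is sharp for every non-zero $\phi\in V$.
\end{proposition}

\begin{proof}
Write $\Delta=\sum a_ff$. For $\phi\in V$ let $Q_\phi=\sum a_fs^{\kappa(f)}$, where the sum runs over those terms of $\Delta$ on which $\phi$ is minimal. Among these, the terms on which $\kappa$ is minimal are the terms of $\Delta$ on which $\phi+\e\kappa$ is minimal for small $\e$. By (B) the lowest coefficient of $Q_\phi$ is thus $\pm1$. There are only finitely many different $Q_\phi$. Let $Q$ be their product, multiplied by $\pm s^j$ so that $Q\in\Z[s]$ and $Q(0)=1$.

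If $Q(z)\neq0$, then the two extreme coefficients of $\sum a_fz^{\kappa(f)}t^{\phi(f)}$ are $Q_{\pm\phi}(z)\ne0$. Its width is therefore $\max\phi-\min\phi$, which equals $x_M(\phi)$ by (B) and continuity. By (A) this polynomial is $\tau(M,\phi,z^\kappa)$.
\end{proof}

\section{Subgroups of index prime to $p$}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. In this section we prove the following theorem.

\begin{theorem}\label{thm:raag}
Let $G$ be a torsion-free cubulated hyperbolic group and let $p$ be a prime. Then $G$ has a subgroup of finite index prime to $p$ which embeds in a finitely generated right-angled Artin group.
\end{theorem}

By Agol \cite{Ag13} the group $G$ is virtually compact special. We use the following consequences. Quasiconvex subgroups of $G$ are separable \cite{HW08}, and so are their double cosets \cite{Mi06}. The group $G$ is good in the sense of Serre (see \cite{MZ16}) and has finite cohomological dimension, so its profinite completion $\widehat G$ is torsion-free. We also use that quasiconvex subgroups of hyperbolic groups are closed under finite intersections and have finite height \cite{GMRS98}.

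A bar denotes closure in $\widehat G$. An element of $\widehat G$ is a \emph{$p$-element} if it lies in a pro-$p$ subgroup. A non-trivial element of $G$ topologically generates a copy of $\widehat\Z$, so it is not a $p$-element.

\subsection{$p$-elements in double cosets}
The proof of the first lemma is a combination argument of the kind found in \cite{Gi99}.

\begin{lemma}\label{lem:wind}
For $i\in\Z/n$ let $W_i\subset G$ be a quasiconvex subgroup, let $g_i\in G$ and let $w_i\in\ol{W_i}$. Put
\[ I_i^-=W_i\cap g_{i-1}^{-1}W_{i-1}g_{i-1},\qquad I_i^+=W_i\cap g_iW_{i+1}g_i^{-1}.\]
If $x=w_1g_1\cdots w_ng_n$ is a $p$-element, then $w_i\in\ol{I_i^-}\,u\,\ol{I_i^+}$ for some $i$ and some $u\in W_i$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails. Fix a word metric, and let $R$ be large in terms of the $W_i$ and the $g_i$. By our assumption and by double coset separability there is a finite index normal subgroup $K\subset G$ such that, for all $i$ and all $u\in W_i$ with $|u|\le R$,
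\begin{enumerate}
\item[(i)] $w_i\notin\ol K\,I_i^-uI_i^+$;
\item[(ii)] $K\cap IuI=\emptyset$ if $I\in\{I_i^-,I_i^+\}$ and $u\notin I$.
\end{enumerate}
Put $K_i=K\cap W_i$, choose $u_i\in W_i$ with $w_i\in\ol{K_i}u_i$, and put $\gamma_i=u_ig_i$.

Consider the cycle with vertex set $\Z/n$ in which the edge from $i$ to $i+1$ has label $\gamma_i$. An \emph{expression} is a product $a_0c_1a_1\cdots c_ma_m$, where the $c_j\in\{\gamma_i^{\pm1}\}$ are the labels along a closed edge path based at $1$, and where $a_j\in K_i$ if the path is at $i$ after $j$ steps. The values of all expressions form a subgroup $L\subset G$. Each expression has a winding number around the cycle.

Since $K$ is normal, $\gamma_{i-1}a\gamma_{i-1}^{-1}\in K_{i-1}$ if $a\in K_i\cap I_i^-$, and $\gamma_i^{-1}a\gamma_i\in K_{i+1}$ if $a\in K_i\cap u_iI_i^+u_i^{-1}$. We call an expression \emph{reduced} if it has no subword of these two kinds. Every expression can be reduced without changing its value or its winding number.

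\begin{claim}
A reduced expression with $m\ge2$ has non-trivial value, and $L$ is quasiconvex.
\end{claim}

Absorb each $u_i^{\pm1}$ into the adjacent factor from $K_i$. A reduced expression then becomes $b_0k_1b_1\cdots k_mb_m$ with $k_j\in\{g_i^{\pm1}\}$ and with each $b_j$ in the appropriate $W_i$. As $g_i^{-1}I_i^+g_i=I_{i+1}^-$, we can slide elements of these groups across the letters $k_j$. Under such slides a factor $b_j$ with $0<j<m$ stays in a double coset of one of the forms
\[ I_i^-au_iI_i^+,\qquad I_i^+u_i^{-1}aI_i^-,\qquad I_i^-aI_i^-,\qquad I_i^+u_i^{-1}au_iI_i^+,\]
with $a\in K_i$. All elements of this double coset have length greater than $R$. This follows from (i) in the first two cases, and from (ii) and reducedness in the other two.

Slide until $\sum|b_j|$ is minimal. Suppose that geodesics from $1$ to $b_{j-1}^{-1}$ and from $1$ to $k_jb_j$ fellow travel for time $T$. Let $W$ and $W'$ be the groups $W_i$ attached to $b_{j-1}$ and $b_j$. The point reached at time $T$ is uniformly close to $W$ and to $k_jW'$, hence to an element $y\in W\cap k_jW'k_j^{-1}$. Sliding $y$ across $k_j$ shortens both $b_{j-1}$ and $b_j$ by $T$, up to a bounded error. By minimality $T$ is bounded, and the bound does not depend on $R$ or $K$.

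Thus the product describes a broken geodesic with long interior segments and bounded Gromov products at the corners. For large $R$ it is a uniform quasigeodesic, with distinct endpoints if $m\ge2$. It stays close to the union of the sets $L\gamma_1\cdots\gamma_{i-1}W_i$. This union lies in a bounded neighborhood of $L$, since $K_i$ has finite index in $W_i$. The claim follows.

If an expression with value $1$ had non-zero winding number, then its square would reduce to an expression with $m\ge2$. So the winding number defines a homomorphism $L\to\Z$. Let $q\ne p$ be a prime. The kernel of $L\to\Z/q$ is quasiconvex and hence separable, so this map extends continuously to $\ol L$. The element $x\in\ol{K_1}\gamma_1\cdots\ol{K_n}\gamma_n$ lies in $\ol L$ and maps to $1\in\Z/q$. It is therefore not a $p$-element.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $W',W''\subset G$ be quasiconvex, let $g\in G$, and let $x\in\ol{W'}g\ol{W''}$ be a non-trivial $p$-element. Then for $W=W'$ or for $W=W''$ the following hold:
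\begin{enumerate}
\item $x^m\in\ol W$ for some $m>0$;
\item $x\in\ol Wc\ol W$ for some $c\in G$ with $W\cap cWc^{-1}\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=w'gw''$ and apply Lemma \ref{lem:wind} with $n=2$, $g_1=g$ and $g_2=1$. If its conclusion holds for $w'$, then $x\in\ol{W''}ug\ol{W''}$, and if it holds for $w''$, then $x\in\ol{W'}gu\ol{W'}$. So for $W=W'$ or $W=W''$ the element $x$ is conjugate under $\ol W$ into a coset $\ol{W_0}g_0$, where $W_0=W$ and $g_0\in G$.

Suppose that $x$ is conjugate under $\ol W$ to $wg_j$, with $w\in\ol{W_j}$ for a quasiconvex $W_j\subset W$. Put $W_{j+1}=W_j\cap g_j^{-1}W_jg_j$. Lemma \ref{lem:wind} with $n=1$ gives $wg_j\in\ol{W_{j+1}}ug_j\ol{W_{j+1}}$ for some $u\in W_j$. Hence $x$ is conjugate under $\ol W$ into $\ol{W_{j+1}}g_{j+1}$, where $g_{j+1}=ug_j$.

The $W_j$ are intersections of increasing finite families of conjugates of $W$. Since $W$ has finite height and $G$ is torsion-free, $W_{j+1}=W_j$ for some $j$. With $c=g_j$ we then have $cW_jc^{-1}\subset W_j$. The group $W_j$ is infinite, for otherwise $x$ would be conjugate to an element of $G$. As $W_j$ has finite height, the cosets $c^rW_j$ with $r\ge0$ are not all distinct. So $c^m\in W_j$ for some $m>0$, and it follows that $c$ normalizes $W_j$. Since $x$ is conjugate under $\ol W$ into $\ol{W_j}c$, both statements follow.
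\end{proof}

\subsection{Proof of Theorem \ref{thm:raag}}
We use the map to a right-angled Artin group introduced by Haglund and Wise \cite{HW08}. Some hyperplanes may fail to embed in every cover of degree prime to $p$. We show that these are so sparse that they can be ignored.

Let $G$ act properly and cocompactly on a CAT(0) cube complex $X$. After subdividing, we can coorient the hyperplanes $G$-invariantly. The stabilizer $W_H$ of a hyperplane $H$ is quasiconvex. Let $d(H,H')$ be the number of hyperplanes which separate $H$ from $H'$. This is the combinatorial distance between their carriers. Since $X$ is hyperbolic, there is a $D$ such that $W_H\cap W_{H'}\ne1$ implies $d(H,H')\le D$. At most $\dim X$ hyperplanes cross pairwise, so there is an $n$ such that every combinatorial geodesic of length $n$ crosses two hyperplanes with $d(H,H')>D$.

Let $\Sigma_H\subset\widehat G$ be the closure of $\{g\in G\,|\,gH\ne H,\ d(H,gH)\le D\}$. It is a finite union of double cosets $\ol{W_H}g\ol{W_H}$, and it does not contain $1$. Given a closed subgroup $U\subset\widehat G$, we call $H$ \emph{$U$-good} if $U\cap\Sigma_H=\emptyset$, and \emph{$U$-bad} otherwise. Note that $gH$ is $U$-good if and only if $H$ is $g^{-1}Ug$-good.

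Let $P$ be a Sylow $p$-subgroup of $\widehat G$, and let $U_1\supset U_2\supset\cdots$ be open subgroups with intersection $P$. Their indices are prime to $p$. By compactness we have:
\begin{enumerate}
\item[($*$)] If $g_j\to z$ in $\widehat G$ along a subsequence and each $g_j^{-1}U_jg_j$ meets a closed set $\Sigma$, then $z^{-1}Pz$ meets $\Sigma$.
\end{enumerate}

\begin{claim}
For some $j$, every geodesic of length $n$ crosses a $U_j$-good hyperplane.
\end{claim}

Suppose not. There are finitely many $G$-orbits of such geodesics. By ($*$) there are thus a conjugate $P'$ of $P$ and a geodesic of length $n$ which crosses only $P'$-bad hyperplanes. Two of these, $H$ and $H'$, satisfy $W_H\cap W_{H'}=1$. By Lemma \ref{lem:coset}(1), and since $\widehat G$ is torsion-free, there are non-trivial elements $y\in P'\cap\ol{W_H}$ and $y'\in P'\cap\ol{W_{H'}}$. Apply Lemma \ref{lem:wind} to the $p$-element $yy'$, with $g_1=g_2=1$. All the groups $I_i^\pm$ are trivial, so $y$ or $y'$ lies in $G$. This contradiction proves the claim.

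Fix such a subgroup $U=U_j$. From now on \emph{good} means $U$-good.

\begin{claim}
For all large $j$ the following holds. If $H$ and $H'$ are good hyperplanes which are equal or cross, then there is no $g\in G\cap U_j$ with $H\cap gH'=\emptyset$ and $d(H,gH')\le n$.
\end{claim}

Suppose not. There are finitely many $G$-orbits of pairs of hyperplanes which are equal or cross. Along a subsequence the counterexamples thus have the form $(g_jH,g_jH')$, with $H,H'$ fixed and $g_j\to z$. For large $j$ we have $g_j^{-1}Ug_j=z^{-1}Uz$, so $H$ and $H'$ are $P'$-good for $P'=z^{-1}Pz$. The set
\[ T=\{g\in G\,|\,H\cap gH'=\emptyset,\ d(H,gH')\le n\}\]
is a finite union of double cosets $W_HgW_{H'}$ and does not contain $1$. By separability $1\notin\ol T$, so $\ol T$ is disjoint from $\ol{W_H}$ and $\ol{W_{H'}}$. By ($*$) there is an $x\in P'\cap\ol T$. Lemma \ref{lem:coset}(2) and the choice of $D$ show that $x\in\Sigma_H$ or $x\in\Sigma_{H'}$. This contradiction proves the claim.

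Take such a $j$ with $U_j\subset U$, and put $G'=G\cap U_j$. Let $A$ be the right-angled Artin group with one generator for each $G'$-orbit of good hyperplanes, two generators being adjacent if they have crossing representatives. A good hyperplane crosses none of its $G'$-translates. Label an oriented edge of $X$ by the corresponding generator or its inverse if it is dual to a good hyperplane, and by $1$ otherwise. The labeling is $G'$-invariant and the boundary of each square has trivial label. We thus obtain a homomorphism $G'\to A$.

Suppose that $g\ne1$ lies in its kernel. After passing to a power, a geodesic from a base vertex $v$ to $gv$ has length at least $n$. By the first claim its label is a non-empty word. This word is trivial in $A$, so it has a subword $s^{\pm1}ws^{\mp1}$ in which all letters of $w$ are adjacent to the generator $s$. Let $H_0,\dots,H_m$ be the distinct good hyperplanes which correspond to the letters of this subword. Then $H_m$ does not cross $H_0$. Let $i>0$ be minimal such that $H_i$ does not cross $H_0$.

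A hyperplane which separates $H_0$ from $H_i$ is crossed by our geodesic between these two, and it is none of $H_1,\dots,H_{i-1}$. So it is not good. The first claim, applied to a shortest path between the carriers, gives $d(H_0,H_i)<n$. But some $G'$-translate of $H_i$ equals or crosses $H_0$, which contradicts the second claim. Hence $G'\to A$ is injective. \qed

\section{Fibered classes in covers of degree prime to $p$}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:fiber}
Let $N$ be plain and not a closed graph manifold, and let $p$ be a prime. Then there are a cover $M\to N$ of degree prime to $p$ with $b_1(M)\ge2$ and a class $\kappa\in H^1(M;\Z)$ such that, for each $\phi\in H^1(N;\R)$, the class $\phi+\e\kappa$ is fibered for all small $\e>0$.
\end{theorem}

Throughout the section $N$ and $p$ are as in the theorem.

\subsection{The Seifert pieces}
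Cut $N$ along all JSJ tori which are adjacent to a hyperbolic piece. We call the non-hyperbolic components \emph{clusters}. Each cluster has non-empty boundary. We call $N$ \emph{flexible} if for every cluster $W$ all fibers of $W$ are non-zero in $H_1(W;\Q)$, and $H_1(T;\Q)\to H_1(W;\Q)$ is injective for each component $T$ of $\partial W$. This property passes to covers. Without the condition on the degree, the next lemma is close to the results of Wang and Yu \cite{WY97}.

\begin{lemma}\label{lem:flex}
The manifold $N$ has a flexible cover of degree prime to $p$ in which all bases have positive genus.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:genus} we can assume that all bases have positive genus. Let $\ell\ne p$ be a prime. Let $\Xi$ be the group of characters of $\pi_1(N)$ which take values in the $\ell$-th roots of unity and are trivial on all tori.

\begin{claim}
For each piece $Z$ of a cluster $W$ there are a $\xi\in\Xi$, trivial on $Z$, and a class in $H^1(W;\C_\xi)$ which is non-zero on the fiber of $Z$.
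\end{claim}

Recall that classes $\sigma_T\in H^1(T;\C)$ on the boundary tori of a Seifert piece with orientable base extend over the piece if and only if they all take the same value on the fiber and $\sum_T\sigma_T(s_T)=0$. Here $s_T\in H_1(T)$ is the part in $T$ of the boundary of a horizontal surface. It is linearly independent of the fiber.

Let $Z=Z_0,\dots,Z_d$ be a shortest chain of adjacent pieces of $W$ such that $Z_d$ contains a component of $\partial W$. Choose $\xi\in\Xi$ which is trivial on each $Z_i$, and which on every other piece of $W$ is pulled back from a non-trivial character of the surface underlying the base. We are still free to change the gluing of this local system along each JSJ torus by an $\ell$-th root of unity.

Assign a number $a_i$ to the fiber of $Z_i$, and zero to all other fibers. On each JSJ torus $T$ inside $W$ there is a unique class $\sigma_T$ which takes the assigned values on the two adjacent fibers. These classes extend over each piece outside the chain. Indeed, they are pulled back from the boundary of the underlying surface $B$ of its base, and $H^2(B,\partial B;\C_\xi)=0$. They extend over $Z_d$, because we can choose $\sigma_T(s_T)$ freely for $T\subset\partial W$.

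For $i<d$ they extend over $Z_i$ if and only if one linear equation in $a_{i-1},a_i,a_{i+1}$ holds, where $a_{-1}=0$. The coefficient of $a_{i+1}$ has the form $\sum\xi_Tr_T$. Here $T$ runs over the tori between $Z_i$ and $Z_{i+1}$, the $r_T$ are non-zero rational numbers, and the $\xi_T$ are the gluing constants. Choose the latter so that all these coefficients are non-zero. We can then put $a_0=1$ and solve for $a_1,\dots,a_d$ in turn. The claim follows from the Mayer--Vietoris sequence.

Now take the cover given by the intersection of the kernels of all $\xi\in\Xi$. Its degree is a power of $\ell$. By the claim every fiber is rationally non-zero in its cluster. All tori lift, while every Seifert piece is covered non-trivially. So a piece which contains a boundary torus $T$ of its cluster contains a second one. A vertical annulus between the two is dual to a class of the cluster which vanishes on the fiber but not on $T$. Hence $H_1(T;\Q)$ injects.
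\end{proof}

\subsection{Maps to right-angled Artin groups}

\begin{lemma}\label{lem:map}
Suppose that $N$ is flexible. Let $\mathcal H$ be a finite set of geometrically finite subgroups of the groups of the hyperbolic pieces, none of which contains $\Z^2$. Then there are a cover $N'\to N$ of degree prime to $p$ and a homomorphism $f$ from $\pi_1(N')$ to a finitely generated right-angled Artin group such that
\begin{enumerate}
\item $f$ is non-trivial on every fiber and on every torus of $N'$;
\item $f$ is injective on $\pi_1(N')\cap gHg^{-1}$ for all $H\in\mathcal H$ and $g\in\pi_1(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fill each boundary torus $T$ of each hyperbolic piece $Y$ along a slope $r_T$. If the $r_T$ avoid certain finite sets, then by Thurston's Dehn filling theorem we obtain a closed hyperbolic manifold $Y^*$ in which the cores are distinct simple closed geodesics.

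The maximal parabolic subgroups of the members of $\mathcal H$ are cyclic, and they determine finitely many slopes $b$ on each $T$. If moreover all intersection numbers $|r_T\cdot b|$ are large, then each $H\in\mathcal H$ injects into the corresponding $\pi_1(Y^*)$. This follows from \cite[Proposition~4.6]{GM21}, which says that for sufficiently long and $H$-wide fillings the induced filling of $H$ injects into the filled group. Wideness means the following: if $\beta$ lies in a maximal parabolic subgroup of $H$, conjugated into $\pi_1(T)$, if $s$ lies in a prescribed finite subset of $\pi_1(T)$, and if $\beta s\in\langle r_T\rangle$, then $s$ lies in that subgroup. This holds once $|r_T\cdot b|>|s\cdot b|$, since then $\beta s=1$. The induced filling is $H$ itself, because $\langle r_T\rangle\cap\langle b\rangle=1$.

On a torus with hyperbolic pieces on both sides we use the same slope on the two sides. For each cluster $W$ we choose $\psi_W\in H^1(W;\Z)$, non-zero on all fibers, such that on each torus $T$ between $W$ and a hyperbolic piece the kernel of $\psi_W$ is a slope $r_T$ as above. To see that this is possible, note that by flexibility there is a closed ball in $H^1(W;\R)$ whose classes vanish on no fiber and on no $b$. The kernels of these classes on $T$ stay away from the slopes $b$, so only finitely many of the kernels are excluded slopes. Each excluded slope is killed only by a proper subspace of $H^1(W;\R)$. We take a multiple of a rational class in the ball outside these subspaces.

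The fillings and the $\psi_W$ define a homomorphism from $\pi_1(N)$ to the fundamental group $G$ of a graph of groups. Its vertex groups are the $\pi_1(Y^*)$ and one copy of $\Z$ for each cluster, and its edge groups are the infinite cyclic groups $\pi_1(T)/\langle r_T\rangle$. This homomorphism is non-trivial on all fibers and tori, and it is injective on the members of $\mathcal H$.

The group $G$ is torsion-free. Every edge has an end at some $\pi_1(Y^*)$, where the edge groups form a malnormal family. So the splitting is acylindrical, and $G$ is hyperbolic by \cite{BF92}. The vertex groups are virtually compact special \cite{Ag13}, and the edge groups are cyclic and hence quasiconvex. By Wise's hierarchy theorem $G$ is virtually compact special, and being hyperbolic it is then cubulated \cite[Theorem~13.3 and Lemma~7.14]{Wi21}.

Let $G'\subset G$ be given by Theorem \ref{thm:raag}. Some orbit of $\pi_1(N)$ on $G/G'$ has size prime to $p$. The stabilizer of a point of this orbit maps into a conjugate of $G'$, and it defines the required cover.
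\end{proof}

\subsection{The results of Kielak, Koberda--Suciu and Herrmann}
Following \cite{Ag08}, an \emph{RFRS chain} in a group $A$ is a chain $A=A_0\supset A_1\supset\cdots$ of finite index normal subgroups with trivial intersection such that each map $A_i\to A_i/A_{i+1}$ factors through $H_1(A_i;\Z)/\text{torsion}$.

For $\kappa\colon A\to\Z$, the Novikov ring $\Nov(A,\kappa)$ consists of the formal sums $\sum c_gg$ with $c_g\in\Q$ which have only finitely many terms with $\kappa(g)\le r$, for each $r$. For a subgroup $H\subset A$, the ring $\Nov(H,\kappa)$ is a subring of $\Nov(A,\kappa)$ and a direct summand of it as a $\Q[H]$-bimodule. Hence a finite free $\Q[H]$-complex is acyclic over one of these rings if and only if it is acyclic over the other.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item For every prime $q$, a finitely generated right-angled Artin group has an RFRS chain in which all indices are powers of $q$.
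\item Let $(A_i)$ be an RFRS chain in a finitely generated group $A$, and let $C$ be a finite free $\Q[A]$-complex with vanishing $\ell^2$-Betti numbers. Then $\Nov(A_i,\kappa)\otimes_{\Q[A_i]}C$ is acyclic for some $i$ and some $\kappa\colon A_i\to\Z$.
\item If $(X,R_+,R_-)$ is a connected taut sutured manifold with infinite fundamental group and incompressible sutures, then the $\ell^2$-Betti numbers of $(X,R_\pm)$ vanish.
\item Let $M$ be an irreducible 3-manifold and let $\psi\in H^1(M;\Z)$ be non-zero. If $H_*(M;\Nov(\pi_1(M),\psi))=0$, then $\psi$ is fibered.
\end{enumerate}
\end{theorem}

Statement (1) is due to Koberda and Suciu \cite{KS20}. Statement (2) is due to Kielak \cite[Theorems~4.13 and~5.2]{Ki20}; the finite index subgroup constructed there is a term of the given chain. Statement (3) is Herrmann's theorem \cite[Theorem~4.7]{He18}. Statement (4) combines Sikorav's theorem (see \cite[Theorem~5.3]{Fi24} for rational coefficients) with \cite[Theorem~E]{BNS87}.

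\subsection{Proof of Theorem \ref{thm:fiber}}
Fix a prime $q\ne p$. All RFRS chains below have indices which are powers of $q$. We are free to replace $N$ by a cover of degree prime to $p$, so we assume that it is as in Lemma \ref{lem:flex}.

We first arrange that $b_1(N)\ge2$ and that all fibers and tori have non-zero image in $H_1(N;\Q)$. If there is no hyperbolic piece, this already holds. Otherwise apply Lemma \ref{lem:map}, with $\mathcal H$ consisting of a Schottky group of rank two, to get $f\colon\pi_1(N')\to A$. The image of $f$ is non-abelian and residually torsion-free nilpotent, so $b_1(N')\ge2$. Let $(A_i)$ be an RFRS chain. A non-trivial element of $A$ lies in some $A_j\sm A_{j+1}$, and then all conjugates of its non-trivial powers are non-zero in $H_1(A_j;\Q)$. So for large $i$ the cover given by $f^{-1}(A_i)$ has the required properties. We rename it $N$.

For each $v\in E(N)$ choose a non-zero class $\phi_v\in H^1(N;\Z)$ which attains its maximum on $E(N)$ only at $v$, and which vanishes on no fiber and on no torus. Its restriction to each Seifert piece is fibered. We build a surface $S_v$ dual to $\phi_v$ piece by piece. Where $\phi_v$ is fibered we take a union of fiber surfaces. In each remaining hyperbolic piece $Y$ we take a taut surface whose boundary curves are coherently oriented on each torus. After an isotopy these surfaces match along the JSJ tori.

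Let $\mathcal X$ be the finite set of all taut sutured manifolds $X$ which arise as components of such a piece $Y$ cut along $S_v$, for some $v$. The class $\phi_v$ vanishes on $\pi_1(X)$ and on no cusp of $Y$, so $\pi_1(X)$ contains no $\Z^2$. Moreover $\pi_1(X)$ is not a virtual fiber group, since otherwise $\phi_v|_Y$ would be fibered in a cover and hence fibered. By the tameness and covering theorems (see \cite[Chapter~4]{AFW15}), $\pi_1(X)$ is geometrically finite.

Apply Lemma \ref{lem:map} to these groups to get a new cover $N'$ and a new map $f\colon\pi_1(N')\to A$. Let $C$ be the direct sum of the complexes $C_*(X',R_+;\Q[A])$, where $X'$ runs over the components of the preimages in $N'$ of the members of $\mathcal X$. The map $f$ is injective on each $\pi_1(X')$. By Theorem \ref{thm:known}(3) the $\ell^2$-Betti numbers of $C$ therefore vanish.

Let $A_i$ and $\kappa$ be given by Theorem \ref{thm:known}(2), and let $M$ be the cover with group $\pi=f^{-1}(A_i)$. Its degree over $N$ is prime to $p$. We pull $\kappa$ back to $M$. If $X''$ is a component of the preimage in $M$ of a member of $\mathcal X$, then $C_*(X'',R_+;\Q[A_i])$ is a direct summand of $C$ over $\Q[A_i]$. Since $\pi_1(X'')$ injects into both $A_i$ and $\pi$, we obtain
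\begin{equation}\label{equ:nov}
H_*(X'',R_+;\Nov(\pi,\kappa))=0.
\end{equation}

\begin{claim}
For each $v$ and all large integers $L$, the class $L\phi_v+\kappa$ is fibered.
\end{claim}

Let $S\subset M$ be the preimage of $S_v$. Let $M_S$ be $M$ cut along $S$, and let $S_+\subset\partial M_S$ be the copy of $S$ along which the coorientation points outward. The pair $(M_S,S_+)$ is obtained from products and from pairs $(X'',R_+)$ by gluing along product annuli. By (\ref{equ:nov}) and the Mayer--Vietoris sequence it is acyclic over $\Nov(\pi,\kappa)$.

Give $M$ a cell structure with $S$ as a subcomplex, and let $(D,\partial)$ be the rational chain complex of the universal cover. Choose integer valued functions $a$ and $b$ on the cells of the universal cover with
\[ a(g\sigma)=a(\sigma)+\phi_v(g),\qquad b(g\sigma)=b(\sigma)+\kappa(g).\]
We take $a$ to be constant on each complementary region of the preimage of $S$, to increase by one across this preimage, and to take the larger value on it. Then $\partial=\partial_0+\partial_1$, where $\partial_j$ raises $a$ by $j$, and $(D,\partial_0)=C_*(M_S,S_+;\Q[\pi])$.

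Truncate a chain contraction of $(D,\partial_0)$ over $\Nov(\pi,\kappa)$, and keep only the part which preserves $a$. This gives a $\Q[\pi]$-linear map $h$ which preserves $a$ and for which $\partial_0h+h\partial_0-1$ strictly raises $b$. The map $\partial_1h+h\partial_1$ raises $a$ by one and changes $b$ by a bounded amount. So for large $L$ the map $\partial h+h\partial-1$ strictly raises $La+b$. The null-homotopic chain map $\partial h+h\partial$ is thus invertible over $\Nov(\pi,L\phi_v+\kappa)$, and $D$ is acyclic over this ring. The claim now follows from Theorem \ref{thm:known}(4).

It remains to pass from the $\phi_v$ to all classes. The convex hull of the image of $E(M)$ in $H_1(N;\R)$ has vertex set $d\cdot E(N)$, where $d$ is the degree of the cover. Choose $\kappa_0\in H^1(N;\Z)$ which is injective on this image. Put $\kappa'=L'\kappa_0+\kappa$, with the integer $L'$ so large that $\kappa_0(e)>\kappa_0(e')$ implies $\kappa'(e)>\kappa'(e')$ for all $e,e'\in E(M)$.

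Let $\phi\in H^1(N;\R)$. For small $\e>0$, the maximizers of $\phi+\e\kappa'$ on $E(M)$ are found by maximizing first $\phi$, then $\kappa_0$, and then $\kappa$. The first two steps select exactly the points over $dv$ for some $v\in E(N)$, that is, the maximizers of $\phi_v$. So $\phi+\e\kappa'$ has the same maximizers as $L\phi_v+\kappa$ for large $L$. By the claim it lies in an open fibered cone. The theorem thus holds with $\kappa'$ in place of $\kappa$. \qed

\section{Proof of Theorem \ref{mainthm}}

\subsection{Closed graph manifolds}
Here we follow Nagel \cite{Na16} and Friedl--Nagel \cite{FN15} in using a character which is non-trivial on all fibers. We control the degree of the cover, and we use two primes so that the character survives in every characteristic.

\begin{proposition}\label{prop:graph}
Let $N$ be a plain closed graph manifold with $x_N\not\equiv0$, and let $p$ be a prime. There are a cover $M\to N$ of degree prime to $p$, distinct primes $\ell,\ell'$ and a homomorphism $\theta\colon\pi_1(M)\to\Z/\ell\ell'$ with the following property. If $z$ is a root of the cyclotomic polynomial $\Phi_{\ell\ell'}$ in any field, then $z^\theta$ is sharp for every non-zero class of $M$.
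\end{proposition}

\begin{proof}
We first find $M$ and $\theta$ such that $\theta$ maps every fiber to a generator. If $N$ is Seifert fibered, then some integral class is non-zero on the fiber because $x_N\not\equiv0$, and we reduce it modulo two large primes.

Otherwise we can assume by Lemma \ref{lem:genus} that all bases have positive genus. Let $\ell\ne p$ be a large prime and orient the fibers. On each JSJ torus $T$ there is a class $\sigma_T\in H^1(T;\F_\ell)$ with value $1$ on both adjacent fibers. Each piece $Z$ carries a class modulo $\ell$ with value $1$ on its fiber. After subtracting it, the classes $\sigma_T$ on $\partial Z$ are dual to multiples of the fiber. So the obstruction to extending them over $Z$, which lies in $H^2(Z,\partial Z;\F_\ell)\cong H_1(Z;\F_\ell)$, is a multiple of the fiber.

Take an $\ell$-fold cyclic cover of $N$ which is trivial on all tori and non-trivial on every piece. The transfer of the fiber of $Z$ consists of $\ell$ parallel fibers, so the obstruction vanishes in this cover. We obtain a class modulo $\ell$ with value $1$ on every fiber. We do the same for a second prime $\ell'$ and let $M$ be the common cover of degree $\ell\ell'$.

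Now let $z$ be a root of $\Phi_{\ell\ell'}$, let $\phi\neq0$, and put $\lambda(g)=z^{\theta(g)}t^{\phi(g)}$. If $g$ is a regular or exceptional fiber, then $\theta(g)$ is a generator, so $z^{\theta(g)}$ is again a root of $\Phi_{\ell\ell'}$. Since $\Phi_{\ell\ell'}(1)=1$, it follows that $1-\lambda(g)$ is non-zero and has width $|\phi(g)|$. Hence the tori are acyclic with trivial torsion. A piece $Z$ with fiber $h$ and exceptional fibers $c_j$ of multiplicities $m_j$ is acyclic with torsion
\[ (1-\lambda(h))^{-\chi(B_0)}\prod\nolimits_j(1-\lambda(c_j))^{-1},\]
where $B_0$ is the base with its cone points removed. The width of this torsion is $|\phi(h)|\big(-\chi(B_0)-\sum_j1/m_j\big)=x_Z(\phi|_Z)$. The proposition follows, since along the JSJ tori the torsion is multiplicative and the norm is additive.
\end{proof}

\subsection{Conclusion of the proof}
If $x_N\equiv0$, then by (\ref{equ:fk}) trivial representations have all the required properties. So let $x_N\not\equiv0$. We construct representations which are sharp for all non-zero classes. Induction from a double cover doubles the dimension, and it preserves integrality and finiteness of the image. By Lemmas \ref{lem:plain} and \ref{lem:sharp}(2) it therefore suffices to treat plain manifolds, in all large dimensions.

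By Lemma \ref{lem:sharp}(1), in each of the two parts of the theorem the dimensions of sharp representations form a set which is closed under addition. Such a set contains all large integers if its greatest common divisor is $1$. So it suffices to find, for each prime $p$, one representation whose dimension is prime to $p$.

Suppose that $N$ is not a closed graph manifold. Let $M\to N$ and $\kappa$ be given by Theorem \ref{thm:fiber}, and let $d$ be the degree of the cover. Let $Q$ be the polynomial of Proposition \ref{prop:Q} for $V=H^1(N;\Z)$.

For (1), choose a root of unity $z\in\C$ with $Q(z)\ne0$. The representation induced from $z^\kappa$ is unitary, has finite image and has dimension $d$. It is sharp for all non-zero classes.

For (2), choose $n>\deg Q$ prime to $p$, and let $B$ be the companion matrix of
\[ s^n-Q(s).\]
This polynomial is monic with constant term $-1$, so $B\in\GL(n,\Z)$. Over any algebraically closed field, each eigenvalue $z$ of $B$ satisfies $z\ne0$ and $Q(z)=z^n\ne0$. The composition factors of $g\mapsto B^{\kappa(g)}$ are the corresponding characters $z^\kappa$. By Proposition \ref{prop:Q} and Lemma \ref{lem:sharp}, the induced representation $\pi_1(N)\to\GL(dn,\Z)$ is sharp for all non-zero classes over every field.

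Finally let $N$ be a closed graph manifold, and take $M$ and $\theta$ from Proposition \ref{prop:graph}. Let $\zeta\in\C$ be a primitive $\ell\ell'$-th root of unity. Inducing $\zeta^\theta$ proves (1). For the last statement of the theorem, let $g\in\pi_1(M)$ act on the lattice $\Z[\zeta]$ by multiplication by $\zeta^{\theta(g)}$. Over any algebraically closed field the composition factors are characters $z^\theta$ with $\Phi_{\ell\ell'}(z)=0$. The induced representation of $\pi_1(N)$ is thus integral, has finite image, and is sharp for all non-zero classes over every field. \qed

\section{An obstruction in odd dimensions}

We now prove Proposition \ref{prop:odd}. Let $B$ be a non-orientable surface with one boundary circle and $\chi(B)\le-2$. Let $Z$ be the circle bundle over $B$ with orientable total space, and let $h$ be its fiber. Let $Y$ be the exterior of a hyperbolic knot in $S^3$. Glue $Z$ to $Y$ so that $h$ becomes the longitude. The result $N$ is closed and irreducible, it is not a graph manifold, and $h$ is null-homologous in $N$.

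On $\partial Y$ the generator of $H^1(Y;\Q)$ is pulled back from $\partial B$. The map $H^1(B;\Q)\to H^1(\partial B;\Q)$ is onto because $B$ is non-orientable. So this generator extends over $N$, and $x_N\not\equiv0$. It thus suffices to prove the following claim.

\begin{claim}
If $\a\colon\pi_1(N)\to\GL(k,\F)$ has odd dimension, then $\tau(N,\phi,\a)=0$ for every non-zero $\phi$.
\end{claim}

Let $V$ be the dual of the module $\F(t)^k$ given by $\a$ and $\phi$. The element $h$ is null-homologous and conjugate to its inverse. So it acts on $V$ with determinant $1$, and the eigenvalues $\mu$ and $\mu^{-1}$ have the same multiplicity. As $k$ is odd, $1$ is an eigenvalue. The fixed space $V^h$ is therefore a $\pi_1(B)$-module of dimension $m\ge1$, and
\[ \dim H^1(B;V^h)\ge-\chi(B)\,m>m\ge\dim H^1(\partial B;V^h).\]
The inflation map $H^1(B;V^h)\to H^1(Z;V)$ is injective. Hence some non-zero class in $H^1(Z;V)$ vanishes on $\partial Z$, and it extends by zero over $Y$. Thus $H^1(N;V)\ne0$, and $C_*(N;\F(t)^k)$ is not acyclic. This proves the claim and the proposition. \qed

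\begin{thebibliography}{GMRS98}
\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).
\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).
\bibitem[AD15]{AD15} I. Agol and N. Dunfield, \emph{Certifying the Thurston norm via $\mathrm{SL}(2,\C)$-twisted homology}, arXiv:1501.02136.
\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics (2015).
\bibitem[BF92]{BF92} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992).
\bibitem[BNS87]{BNS87} R. Bieri, W. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987).
\bibitem[DFJ12]{DFJ12} N. Dunfield, S. Friedl and N. Jackson, \emph{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. 21 (2012).
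\bibitem[EN85]{EN85} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110 (1985).
\bibitem[Fi24]{Fi24} S. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. 160 (2024).
\bibitem[FK06]{FK06} S. Friedl and T. Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology 45 (2006).
\bibitem[FN15]{FN15} S. Friedl and M. Nagel, \emph{Twisted Reidemeister torsion and the Thurston norm: graph manifolds and finite representations}, Illinois J. Math. 59 (2015).
\bibitem[FV15]{FV15} S. Friedl and S. Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015).
\bibitem[Ga83]{Ga83} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983).
\bibitem[Gi99]{Gi99} R. Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra 217 (1999).
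\bibitem[GMRS98]{GMRS98} R. Gitik, M. Mitra, E. Rips and M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem[GM21]{GM21} D. Groves and J. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021).
\bibitem[HW08]{HW08} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
\bibitem[He18]{He18} G. Herrmann, \emph{Sutured manifolds and $L^2$-Betti numbers}, arXiv:1804.09519.
\bibitem[Ki20]{Ki20} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).
\bibitem[KS20]{KS20} T. Koberda and A. Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. 22 (2020).
\bibitem[Mc02]{Mc02} C. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[Mi06]{Mi06} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).
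\bibitem[MZ16]{MZ16} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016).
\bibitem[Na16]{Na16} M. Nagel, \emph{Minimal genus in circle bundles over 3-manifolds}, J. Topol. 9 (2016).
\bibitem[Th86]{Th86} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59, no. 339 (1986).
\bibitem[Tu02]{Tu02} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208 (2002).
\bibitem[WY97]{WY97} S. Wang and F. Yu, \emph{Graph manifolds with non-empty boundary are covered by surface bundles}, Math. Proc. Cambridge Philos. Soc. 122 (1997).
\bibitem[WZ10]{WZ10} H. Wilton and P. Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010).
\bibitem[Wi21]{Wi21} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209 (2021).
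\end{thebibliography}

\end{document}
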